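\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Bottleneck-Based Fairness by Linear Programming,\\ and Its Complexity Beyond Leontief Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An allocation is bottleneck-based fair if every agent is either satiated or holds his entitlement of some exhausted resource. Gutman and Nisan proved that such allocations exist for perfectly complementary utilities, and computed them for Leontief utilities through a market equilibrium, which may be irrational. We show that for Leontief utilities one explicit linear program gives an exactly fair allocation. Together with recent work on linear programming, this yields a strongly polynomial algorithm. We then study piecewise linear demands that are not proportional, measuring the departure from proportionality by an elasticity $\kappa\geq1$. For every fixed $\kappa>1$, finding a fair allocation is PPAD-complete, and it has a polynomial-time approximation scheme, but no fully polynomial one unless PPAD is contained in P. On exactly exhausted resources, a linear program guarantees a $1/\kappa$ fraction of each entitlement. With no bound on $\kappa$, guaranteeing any positive fraction is PPAD-hard.
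\end{abstract}

\section{Introduction}

A job in a shared computer system usually needs several resources together, and cannot make up for a shortage of one with a surplus of another. Dolev et al.~\cite{NJC} proposed a fairness notion for this situation. Each agent is entitled to a fixed percentage of the system. He has no justified complaint if he gets all that he asked for, or if he gets his percentage of some resource that is fully used. An allocation without justified complaints is called \emph{bottleneck-based fair} (BBF). Dolev et al.\ proved that one exists when each agent uses the resources in fixed proportions, that is, for Leontief utilities.

The starting point of this work is the paper of Gutman and Nisan~\cite{GN}, who showed that a Fisher market equilibrium, with the entitlements as budgets, is BBF. They drew two conclusions. A BBF allocation exists for all continuous, strictly monotonic and perfectly complementary utilities, where the needs of an agent may follow any increasing curve. For Leontief utilities, satiable or not, one can be computed in polynomial time with the convex program of Codenotti and Varadarajan~\cite{CV}.

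As far as we know, solving this program remains the best known approach (see also~\cite{Ye,Cole}). Later work has refined the fairness notion~\cite{BR}, or has extended other notions to non-proportional demands~\cite{LX,ZFHS}. The approach has two limitations. First, the equilibrium can be irrational, so the program is solved only to a chosen precision, and an approximate solution need not exhaust any resource. One may try to round it, but the natural precision for that depends on the bit length of the input. Second, the approach gives no algorithm for the nonlinear demands that the existence theorem covers.

Our first result removes the first limitation. We replace the logarithm in the convex program by a piecewise linear function whose slopes are the agent's own request coefficients. Every optimum of the resulting linear program is exactly BBF (Theorems~\ref{thm:lp} and~\ref{thm:leontief}), although it is generally not a market equilibrium. Linear programming has recently been shown to be strongly polynomial~\cite{OAI,LTF}, so the same now holds for BBF.

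The other results concern nonlinear demands. We describe a convex demand curve by its \emph{elasticity} $\kappa$: raising the agent's utility by a factor $\lambda$ raises each of his needs by a factor of at most $\lambda^\kappa$. Leontief utilities are the case $\kappa=1$, and quadratic demands have $\kappa=2$. One would like an exact algorithm for all curves, but we show that BBF is PPAD-complete for every fixed $\kappa>1$, even for curves with two linear pieces (Theorem~\ref{thm:hard}). When $\kappa$ is unbounded, it is PPAD-hard to give the agents even a tiny fraction of their entitlements on exhausted resources. Market equilibria were known to be hard for related utilities~\cite{CSVY,Garg}. That does not settle our question, since BBF asks for much less than an equilibrium.

Finally, for every fixed $\kappa$ and $\eps>0$, we give a polynomial-time algorithm under which each unsatiated agent holds a $1-\eps$ fraction of his entitlement on a resource that is at least $1-\eps$ used (Theorem~\ref{thm:ptas}). By the hardness result, the dependence on $1/\eps$ cannot be made polynomial unless PPAD is contained in P. The algorithm uses the logarithmic objective of Eisenberg and Gale~\cite{EG}, and the idea of Lipton, Markakis and Mehta~\cite{LMM} of enumerating small samples from an unknown equilibrium.

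Section 2 sets up the model, and Section 3 defines the fairness notions and proves two basic facts about them. Section 4 presents the linear program, Section 5 the hardness results, and Section 6 the approximation scheme. Section 7 describes what remains open.

\section{The Model}

\subsection{Basic Setup}

There are $n$ agents and $m$ divisible resources, with one unit of each resource. Agent $i$ has an entitlement $e_i>0$, and $\sum_i e_i=1$. For a set $U$ of agents we write $e(U)=\sum_{i\in U}e_i$.

Following~\cite{GN}, we describe agent $i$ by the least bundle $w^i(t)$ that gives him utility $t$. This is a continuous non-decreasing curve $w^i:[0,T_i]\to\mathbb{R}^m_+$ with $w^i(0)=0$, not constant on any interval, and
\[u_i(x)=\max\{t\in[0,T_i] : w^i(t)\leq x\}.\]
Continuous, strictly monotonic and perfectly complementary utilities have such a representation~\cite[Proposition 2 and Lemma 2]{GN}. The agent is \emph{satiated} at $T_i>0$. For a non-satiable agent we cut the curve at a level $T_i$ where some coordinate exceeds $1$, which no allocation can reach.

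A vector of levels $t\in\prod_i[0,T_i]$ puts on resource $j$ the \emph{load}
\[L_j(t)=\sum_i w^i_j(t_i).\]
It is an \emph{allocation} if all loads are at most $1$. In computational statements the curves are piecewise linear and given by their breakpoints, and all the data are rational.

\subsection{Elasticity}

We call a curve \emph{convex} if each of its coordinates is convex, which means that $u_i$ is concave. The right and left derivatives are denoted by $\partial^+$ and $\partial^-$.

\begin{definition}
A convex curve $w^i$ has \emph{elasticity at most $\kappa$} if $t\,\partial^+w^i_j(t)\leq\kappa\, w^i_j(t)$ for all $j$ and all $0<t<T_i$.
\end{definition}

For such a curve $t^{-\kappa}w^i_j(t)$ is non-increasing. Hence, for $0\leq\eta\leq1$,
\begin{equation}\label{eq:el}
w^i_j\big((1-\eta)t\big)\;\geq\;(1-\eta)^\kappa\, w^i_j(t)\;\geq\;(1-\kappa\eta)\,w^i_j(t).
\end{equation}

\noindent{\bf Example: Leontief utilities.} Convexity gives $t\,\partial^+w^i_j(t)\geq w^i_j(t)$. So the curves of elasticity $1$ are exactly the straight ones, $w^i(t)=t\,r^i$ for a nonzero request vector $r^i\geq0$. The satiable Leontief utilities of~\cite{NJC,GN} have $T_i=1$. For the non-satiable ones we take $T_i=2/\max_j r^i_j$.

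\section{Fairness Notions}

\subsection{No Justified Complaints}

\begin{definition}
Let $\alpha,\beta\in(0,1]$. Agent $i$ has an \emph{$(\alpha,\beta)$-complaint} at $t$ if $t_i<T_i$ and there is no resource $j$ with
\[w^i_j(t_i)\geq\alpha e_i\quad\text{and}\quad L_j(t)\geq\beta .\]
An allocation is \emph{$(\alpha,\beta)$-fair} if no agent has such a complaint.
\end{definition}

The BBF allocations of~\cite{NJC,GN} are the $(1,1)$-fair ones. We begin with a short proof of the existence theorem of~\cite{GN} that does not use markets, and that also places the problem in PPAD.

\begin{proposition}\label{prop:ppad}
A BBF allocation exists. For piecewise linear curves, finding one exactly is in PPAD.
\end{proposition}

\begin{proof}
Let $D_i(t)=\min_j\max\{1-L_j(t),\,e_i-w^i_j(t_i)\}$. Consider the continuous map that replaces each $t_i$ by the point of $[0,T_i]$ nearest to $t_i+D_i(t)$. By Brouwer's theorem it has a fixed point $t$.

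At a fixed point, $D_i(t)<0$ would force $t_i=0$, and then $D_i(t)\geq e_i>0$. So $D_i(t)\geq0$ for all $i$. If $L_j(t)>1$, then some agent has $w^i_j(t_i)>e_i$, and hence $D_i(t)<0$. Thus $t$ is an allocation. If $t_i<T_i$ then $D_i(t)=0$, so some $j$ has $L_j(t)\geq1$ and $w^i_j(t_i)\geq e_i$.

For piecewise linear curves, the map is computed by a polynomial-size circuit that uses addition, $\max$, $\min$ and multiplication by rational constants. Finding an exact fixed point of such a map on a rational box is in PPAD~\cite{EY}.
\end{proof}

\subsection{Removing Complaints Greedily}

Raising levels never creates a complaint, but it may overload a resource. The next lemma bounds the added load.

\begin{lemma}\label{lem:greedy}
Let $U$ be the set of agents with an $(\alpha,\beta)$-complaint at $t$. In polynomial time one can find $t'\geq t$ at which nobody has such a complaint, and such that for all $j$,
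\[L_j(t')\leq\max\{L_j(t),\beta\}+\alpha\, e(U).\]
\end{lemma}

\begin{proof}
Take the agents of $U$ in turn, and raise each to the first level at which he has no complaint. Suppose that agent $i$ moves, and that $L_j>\beta$ when he stops. Shortly before he stopped we also had $L_j>\beta$, and he was still complaining, so $w^i_j<\alpha e_i$. By continuity he ends with at most $\alpha e_i$ of resource $j$. Therefore his move increases $\max\{L_j,\beta\}$ by at most $\alpha e_i$.

The new levels solve a triangular linear system with coefficients taken from the data, so their bit length is polynomial.
\end{proof}

Starting from $t=0$ gives the following.

\begin{corollary}\label{cor:half}
For all piecewise linear curves, an $(\alpha,\beta)$-fair allocation can be found in polynomial time whenever $\alpha+\beta\leq1$.
\end{corollary}

\section{Computing a Bottleneck-Based Fair Allocation}

\subsection{The Linear Program}

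Fix $\alpha\in(0,1]$. In this section the curves are convex and piecewise linear, and we assume that for all $i$, $j$ and $0\leq t<T_i$,
\begin{equation}\label{eq:cond}
w^i_j(t)<\alpha e_i\quad\Longrightarrow\quad t\,\partial^+w^i_j(t)\leq e_i .
\end{equation}
Curves of elasticity at most $\kappa$ satisfy~\eqref{eq:cond} with $\alpha=1/\kappa$. It holds with $\alpha=1$ whenever each $w^i_j$ is linear until it reaches $e_i$, whatever its convex continuation.

We reward an agent at the highest rate at which he will still consume a resource of which he holds less than $\alpha e_i$. For $0\leq t<T_i$, let
\[g_i(t)=\max\Big(\{e_i/T_i\}\cup\big\{\partial^+w^i_j(s)\;:\;j\in[m],\ t\leq s<T_i,\ w^i_j(s)<\alpha e_i\big\}\Big),\]
and let $F_i(t)=\int_0^t g_i$ for $0\leq t\leq T_i$.

\begin{lemma}\label{lem:F}
The function $F_i$ is strictly increasing, concave and piecewise linear, and it can be computed in polynomial time. Moreover:
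\begin{enumerate}
\item[(a)] $t\,\partial^-F_i(t)\leq e_i$ for $0<t\leq T_i$.
\item[(b)] If $t<T_i$ and $w^i_j(t)<\alpha e_i$, then $\partial^+w^i_j(t)\leq\partial^+F_i(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_i$ is a positive, non-increasing, right-continuous step function. Its steps lie at breakpoints of $w^i$, or at levels where a coordinate reaches $\alpha e_i$. This gives the first sentence and $\partial^+F_i=g_i$, from which (b) is immediate.

Every slope in the definition of $g_i(t)$ satisfies $t\,\partial^+w^i_j(s)\leq s\,\partial^+w^i_j(s)\leq e_i$, by~\eqref{eq:cond}. Also $te_i/T_i\leq e_i$. Hence $t\,g_i(t)\leq e_i$, and (a) follows by taking limits from the left.
\end{proof}

The program is
\begin{equation}\label{eq:lp}
\text{maximize }\sum_i F_i(t_i)\quad\text{subject to}\quad L_j(t)\leq1\ \ \forall j,\qquad 0\leq t_i\leq T_i\ \ \forall i.
\end{equation}
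Each $F_i$ is the minimum of its linear pieces, and each $w^i_j$ is the maximum of its linear pieces. With one extra variable for each of these functions, \eqref{eq:lp} becomes a linear program of polynomial size.

\begin{theorem}\label{thm:lp}
For convex piecewise linear curves satisfying~\eqref{eq:cond}, every optimal solution of~\eqref{eq:lp} is $(\alpha,1)$-fair and Pareto efficient. In particular, for curves of elasticity at most $\kappa$, one linear program gives a $(1/\kappa,1)$-fair allocation.
\end{theorem}

\begin{proof}
Let $t$ be optimal. It is Pareto efficient because every $F_i$ is strictly increasing. The load constraints hold strictly at $0$, so there are Lagrange multipliers $p_j\geq0$, positive only where $L_j(t)=1$, such that each $t_i$ maximizes $F_i(s)-\sum_j p_jw^i_j(s)$ over $s\in[0,T_i]$. We think of $p$ as prices, and put $P=\sum_j p_j$.

First, nobody spends more than his entitlement. This is clear if $t_i=0$. Otherwise convexity, the optimality of $t_i$ and Lemma~\ref{lem:F}(a) give
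\begin{equation}\label{eq:spend}
\sum_j p_jw^i_j(t_i)\;\leq\;t_i\sum_j p_j\,\partial^-w^i_j(t_i)\;\leq\;t_i\,\partial^-F_i(t_i)\;\leq\;e_i .
\end{equation}
The total spending is $\sum_j p_jL_j(t)=P$, so $P\leq1$.

Now suppose that agent $i$ has an $(\alpha,1)$-complaint. Then $t_i<T_i$, and $w^i_j(t_i)<\alpha e_i$ whenever $p_j>0$. The optimality of $t_i$ and Lemma~\ref{lem:F}(b) give
\[0<\partial^+F_i(t_i)\leq\sum_j p_j\,\partial^+w^i_j(t_i)\leq P\,\partial^+F_i(t_i).\]
Hence $P=1$. The total spending then equals $\sum_k e_k$, so~\eqref{eq:spend} is an equality for every agent. But agent $i$ spends less than $P\alpha e_i\leq e_i$, a contradiction.
\end{proof}

\subsection{The Leontief Case}

\begin{theorem}\label{thm:leontief}
For Leontief and satiable Leontief utilities, an exact, rational BBF allocation is obtained from one linear program with $2n$ variables and $O(nm)$ constraints. It can be computed in strongly polynomial time.
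\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:lp} with $\alpha=1$. Here
\[g_i(t)=\max\Big(\{e_i/T_i\}\cup\{r^i_j : r^i_j\,t<e_i\}\Big).\]
So $F_i$ has at most $m+1$ pieces, with breakpoints among the numbers $e_i/r^i_j$. They are found by sorting $r^i$ and performing $O(m)$ arithmetic operations. The loads are already linear, so the only variables are the $t_i$ and one variable for each $F_i$.

Any polynomial-time algorithm for linear programming now returns an exact rational solution. For the last claim we use the recent preprints~\cite{OAI,LTF}. By~\cite[Theorem 1]{LTF}, a linear program with $N$ variables and $M$ constraints can be solved exactly and deterministically in $O(NM^2+M^{50})$ operations, on numbers of polynomial bit length.
\end{proof}

\noindent{\bf Example.} Take three non-satiable agents with equal entitlements and requests $(1,0)$, $(0,1)$ and $(1,2)$. The market equilibrium maximizes $\log(1-t_3)+\log(1-2t_3)+\log t_3$, which gives $t_3=(3-\sqrt3)/6$. The optimum of~\eqref{eq:lp} is the BBF allocation $t=(2/3,\,1/3,\,1/3)$.

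\section{Nash Equilibria and Bottleneck-Based Fairness}

We now show that an arbitrarily slight bend in the curves makes the problem hard. The link between complementary demands and two-player games goes back to Codenotti et al.~\cite{CSVY}, who used it for exchange economies. We rely on the theorem of Chen, Deng and Teng~\cite{CDT} that it is PPAD-hard to find a $1/N$-approximate Nash equilibrium of an $N\times N$ game with payoffs in $[0,1]$.

\subsection{A Symmetric Form}

For a matrix $M\in[0,1]^{n\times n}$, call a probability vector $y$ a \emph{solution of $M$} if
\[y_j>0\quad\Longrightarrow\quad (My)_j\leq(My)_k+\frac1{4n}\quad\text{for all }k.\]
The next lemma is the usual symmetrization of a game. We include the proof to fix the constants.

\begin{lemma}\label{lem:sym}
Finding a solution of a given matrix $M$ is PPAD-hard.
\end{lemma}

\begin{proof}
Write the game in terms of costs $C_1,C_2\in[0,1]^{N\times N}$, each cost being one minus a payoff. Let $n=2N$, let $\mathbf 1$ be the all-ones matrix, and put
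\[M=\begin{pmatrix}\mathbf 1&C_1/2\\ C_2^{\top}/2&\mathbf 1\end{pmatrix}.\]
Let $y=(y',y'')$ be a solution, and let its two halves have sums $s'$ and $s''$. If $s'>0$, comparing the two blocks of $My$ gives $s'\leq s''+s'/2+1/8$, so $s''\geq1/4$. In the same way, $s''>0$ implies $s'\geq1/4$. Hence both sums are at least $1/4$.

Within the first block, $y'_j>0$ implies $(C_1y'')_j\leq(C_1y'')_k+1/(4N)$ for all $k$. So every strategy used by $y'/s'$ is within $1/N$ of a best response to $y''/s''$. The argument for the other player is the same.
\end{proof}

\subsection{The Construction}

Fix $M$ and rational parameters $\sigma\in(0,1)$ and $\mu\in(0,1/2]$. There are $n$ agents and $n$ resources, with $e_i=1/n$ and $T_i=1$. Put
\[a=\frac\sigma n,\qquad \gamma=\frac{\mu a}8,\qquad Z=1+\gamma-(n-1)a,\qquad d=\frac{\mu a}{2Z},\qquad B=\mathbf 1+\mu M .\]
Note that $Z>a$, and so $d<1$. When satiated, agent $i$ uses $z^i_i=Z$ of resource $i$, and $z^i_j=a$ of each other resource $j$. Near satiation we set
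\[w^i_j(t)=z^i_j-ZB_{ji}(1-t)\qquad(1-d\leq t\leq1),\]
and on $[0,1-d]$ we join this piece to the origin by a straight line. If everybody were satiated, every load would be $1+\gamma$.

\begin{lemma}\label{lem:curves}
Every $w^i_j$ is strictly increasing and convex. The curves have elasticity at most
\[\frac{1+\mu}{1-\mu}\left(1+\frac\mu8+\frac{n(1-\sigma)}\sigma\right).\]
\end{lemma}

\begin{proof}
The value at the breakpoint is at least $a-(1+\mu)\mu a/2\geq(1-\mu)a>0$. The slope $(z^i_j-ZB_{ji}d)/(1-d)$ of the first piece is at most $ZB_{ji}$, because $z^i_j\leq Z\leq ZB_{ji}$. On the first piece the elasticity is $1$. On the second it is at most $Z(1+\mu)/((1-\mu)a)$, and $Z/a=1+\mu/8+n(1-\sigma)/\sigma$.
\end{proof}

\begin{lemma}\label{lem:decode}
Let $\alpha>\sigma$ and $\eps_0=\mu^2\sigma/(64n^2)$. If $t$ is $(\alpha,1-\eps_0)$-fair and $x_i=1-t_i$, then $x\neq0$ and $x/\|x\|_1$ is a solution of $M$.
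\end{lemma}

\begin{proof}
Note that $\eps_0=\mu\gamma/(8n)\leq\gamma$. Suppose that $x_i>0$. Agent $i$ holds at most $a<\alpha e_i$ of every resource other than $i$. Since he has no complaint, $L_i(t)\geq1-\eps_0$. It follows that
\[w^i_i(1)-w^i_i(t_i)\leq1+\gamma-L_i(t)\leq2\gamma .\]
On the other hand, $w^i_i(1)-w^i_i(1-d)\geq Zd=4\gamma$. Hence $x_i<d$.

All agents are therefore on their second pieces, and $L_j(t)=1+\gamma-Z(Bx)_j$. This gives
\[Z(Bx)_k\geq\gamma\ \text{ for all }k,\qquad Z(Bx)_j\leq\gamma+\eps_0\ \text{ whenever }x_j>0 .\]
The entries of $B$ are at most $2$, so $Z\|x\|_1\geq\gamma/2$. Let $y=x/\|x\|_1$. If $y_j>0$, then for all $k$,
\[\mu\big((My)_j-(My)_k\big)=(By)_j-(By)_k\leq\frac{\eps_0}{Z\|x\|_1}\leq\frac{2\eps_0}\gamma=\frac\mu{4n}.\qedhere\]
\end{proof}

\subsection{The Resulting Bounds}

\begin{theorem}\label{thm:hard}
The following hold even for equal entitlements and convex, strictly increasing curves with two linear pieces.
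\begin{enumerate}
\item[(a)] Fix $\kappa>1$. For curves of elasticity at most $\kappa$, finding a BBF allocation is PPAD-complete. Moreover, there is a constant $c_\kappa>0$ such that finding a $(1-\eps,1-\eps)$-fair allocation is PPAD-hard for $\eps=c_\kappa/n^2$.
\item[(b)] Fix a rational $\alpha\in(0,1]$. For curves of elasticity $O(n/\alpha)$, finding an $(\alpha,1)$-fair allocation is PPAD-complete. With no bound on the elasticity, this remains true for $\alpha=2^{-n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Membership in PPAD is Proposition~\ref{prop:ppad}. For hardness we combine Lemmas~\ref{lem:sym}--\ref{lem:decode}.

For (a), choose $\mu$ with $(1+\mu)^2/(1-\mu)\leq\kappa$, and let $\sigma=1-\mu/(4n)$. Then $n(1-\sigma)/\sigma\leq\mu/2$, so the elasticity is at most $\kappa$. The number $\eps=\mu^2/(128n^2)$ satisfies $\eps\leq\eps_0$ and $1-\eps>\sigma$, so Lemma~\ref{lem:decode} applies.

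For (b), take $\mu=1/2$ and $\sigma=\alpha/2$. The instance has size polynomial in the size of $M$ and the bit length of $\alpha$.
\end{proof}

\section{Computing an Approximately Fair Allocation}

In this section the curves are convex and piecewise linear, with elasticity at most $\kappa$. Fix $\eps\in(0,1)$, and put
\[c=1-\frac\eps2,\qquad\theta=1-\frac{3\eps}4,\qquad Q=\frac5\eps .\]
We split each demand into a low part and a high part:
\[b^i_j(t)=\min\{w^i_j(t),\theta e_i\},\qquad h^i_j(t)=w^i_j(t)-b^i_j(t).\]
The function $h^i_j$ is convex, and $b^i_j$ satisfies~\eqref{eq:el}. Let $\tau_i>0$ be the largest level in $[0,T_i]$ at which all the $h^i_j$ vanish.

The plan is to analyze a market in which agents pay only for the high parts. We will not compute its prices. The low parts are bounded, so their cost can be estimated from a sample of constantly many resources. Given this estimate, a linear program almost recovers the market's allocation.

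\subsection{A Reference Allocation}

Let $\psi(r)=r-1-\log r$. This function is convex and non-negative, and $\psi(r)\geq(1-r)^2/2$ for $0<r\leq1$.

\begin{lemma}\label{lem:ref}
There are levels $t^*_i\in[\tau_i,T_i]$ and prices $p_j\geq0$ with the following properties, where $H_i=\sum_j p_jh^i_j$.
\begin{enumerate}
\item[(a)] $L_j(t^*)\leq c$ for all $j$, with equality if $p_j>0$.
\item[(b)] $e_i\log s-H_i(s)\leq e_i\log t^*_i-H_i(t^*_i)-e_i\,\psi(s/t^*_i)$ for all $0<s\leq T_i$.
\item[(c)] $\sum_j p_j\leq Q$, and $\sum_j p_jw^i_j(t^*_i)\leq Qe_i$ for all $i$.
\item[(d)] Let $K_i=\{j:w^i_j(t^*_i)\geq\theta e_i\}$. If $t^*_i<T_i$, then $\sum_{j\in K_i}p_jw^i_j(t^*_i)\geq e_i/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in[0,\theta]^m$, consider the program
\[\text{maximize }\sum_i e_i\log t_i\quad\text{subject to}\quad\sum_i h^i_j(t_i)\leq c-q_j\ \ \forall j,\qquad0<t_i\leq T_i\ \ \forall i.\]
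Raising $t_i$ up to $\tau_i$ uses no capacity, so there is a unique optimum $t(q)$, and it lies in $\prod_i[\tau_i,T_i]$. The capacity constraints are convex and hold strictly at $\tau$. By Berge's maximum theorem, $t(q)$ is continuous in $q$.

The map $q\mapsto\big(\sum_i b^i_j(t_i(q))\big)_j$ sends $[0,\theta]^m$ to itself, so it has a fixed point $q$. Let $t^*=t(q)$, and let $p$ be Lagrange multipliers of the corresponding program. Since $L_j(t^*)=q_j+\sum_i h^i_j(t^*_i)$, part (a) holds.

Each $t^*_i$ maximizes $e_i\log s-H_i(s)$ over $(0,T_i]$, and $H_i$ is convex. Therefore
\begin{equation}\label{eq:sub}
H_i(s)\geq H_i(t^*_i)+e_i\,(s/t^*_i-1)\qquad(0\leq s\leq T_i),
\end{equation}
which rearranges to (b).

Taking $s=0$ in~\eqref{eq:sub} gives $H_i(t^*_i)\leq e_i$. Summing over $i$, we get $\sum_j p_j(c-q_j)\leq1$, so $\sum_j p_j\leq1/(c-\theta)=4/\eps$. The low parts of agent $i$ then cost at most $4e_i/\eps$, which proves (c).

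If $t^*_i<T_i$, then~\eqref{eq:sub} gives $t^*_i\,\partial^+H_i(t^*_i)\geq e_i$. For $j\notin K_i$ we have $\partial^+h^i_j(t^*_i)=0$. For $j\in K_i$ we have $t^*_i\,\partial^+h^i_j(t^*_i)\leq\kappa\,w^i_j(t^*_i)$. This proves (d).
\end{proof}

\subsection{Sampling the Prices}

Let $R_i=\sum_j p_jb^i_j$ be the cost of the low parts of agent $i$. Add an index $0$ with $b^i_0=0$. For a sequence $J=(j_1,\dots,j_k)\in\{0,\dots,m\}^k$, put
\[R^J_i=\frac Qk\sum_{\ell=1}^k b^i_{j_\ell}.\]

\begin{lemma}\label{lem:sample}
For every $k$ there is a sequence $J$ with $\sum_i\max_{s\in[0,T_i]}|R^J_i(s)-R_i(s)|\leq2Q/\sqrt k$.
\end{lemma}

\begin{proof}
Draw the $j_\ell$ independently, choosing $j\geq1$ with probability $p_j/Q$, and $0$ with the remaining probability. Fix $i$. On $[0,T_i]$, the function $b^i_j/e_i$ is the distribution function of a probability measure $\nu_j$, whose leftover mass we place at $T_i+1$.

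Draw $Y_\ell$ from $\nu_{j_\ell}$. The $Y_\ell$ are independent, with a common distribution function $\Phi$ that equals $R_i/(Qe_i)$ on $[0,T_i]$. Let $\Phi_k$ be their empirical distribution function. Its expectation given $J$ equals $R^J_i/(Qe_i)$ on $[0,T_i]$.

The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart} states that $\Pr[\sup|\Phi_k-\Phi|>x]\leq2\exp(-2kx^2)$. Integrating it and applying Jensen's inequality,
\[\mathbb E\max_s|R^J_i(s)-R_i(s)|\leq Qe_i\,\mathbb E\sup|\Phi_k-\Phi|\leq2Qe_i/\sqrt k .\]
Summing over $i$ proves the lemma.
\end{proof}

\subsection{The Algorithm}

Put
\[\eta=\frac{\eps^3}{100\kappa^2},\qquad\zeta=\frac{\eta^3}2,\qquad\delta=\frac\zeta{8\kappa Q},\qquad k=\left\lceil(8Q/\zeta)^2\right\rceil .\]
Let $G_i$ be the set of levels $\tau_i(1+\delta)^\ell$, for $\ell=0,1,\dots$, that do not exceed $T_i$. For $s\in G_i$, let $\lambda(s)$ be a rational number within $\delta$ of $\log s$.

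\medskip
\noindent{\bf Algorithm.} For each $J\in\{0,\dots,m\}^k$:
\begin{enumerate}
\item Find probability vectors $(y_{is})_{s\in G_i}$, one for each agent, that solve the linear program
\[\text{maximize }\sum_{i,s}y_{is}\big(e_i\lambda(s)+R^J_i(s)\big)\quad\text{subject to}\quad\sum_{i,s}y_{is}\,w^i_j(s)\leq c\ \ \forall j.\]
Let $\bar t_i=\sum_s y_{is}\,s$.
\item Raise to $T_i$ every agent with $\bar t_i\geq(1-\eta)T_i$.
\item Apply Lemma~\ref{lem:greedy} with $\alpha=\beta=1-\eps$. If all the resulting loads are at most $1$, output the levels and stop.
\end{enumerate}

The program in Step 1 is feasible, as each agent may put all his mass on $\tau_i$. By convexity, $L_j(\bar t)\leq c$ for all $j$. In the next two lemmas, $J$ is the sequence given by Lemma~\ref{lem:sample}.

\begin{lemma}\label{lem:close}
The set $A=\{i:\bar t_i<(1-\eta)t^*_i\}$ satisfies $e(A)\leq\eta$.
\end{lemma}

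\begin{proof}
Let $V(t)=\sum_i\big(e_i\log t_i+R_i(t_i)\big)$. Write $\mathbb E_y$ for the expectation when each $t_i$ is drawn from $y_i$. For every $y$, the objective in Step 1 is within $\Delta=\delta+2Q/\sqrt k$ of $\mathbb E_yV$.

Rounding each $t^*_i$ down to $G_i$ gives a feasible solution of that program. By~\eqref{eq:el} and Lemma~\ref{lem:ref}(c), this rounding lowers $V$ by at most $\delta+\kappa\delta Q$. So the optimal $y$ satisfies
\[\mathbb E_yV\geq V(t^*)-\delta-\kappa\delta Q-2\Delta\geq V(t^*)-\zeta .\]
For an upper bound, write
\[V(t)=\sum_i\big(e_i\log t_i-H_i(t_i)\big)+\sum_j p_jL_j(t).\]
We have $p_j\,\mathbb E_yL_j\leq p_jc=p_jL_j(t^*)$ for all $j$. Lemma~\ref{lem:ref}(b) and the convexity of $\psi$ then give
\[\mathbb E_yV\leq V(t^*)-\sum_i e_i\,\psi(\bar t_i/t^*_i).\]
Comparing the two bounds, $e(A)\,\eta^2/2\leq\zeta$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:few}
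After Step 2 all loads are at most $1-\eps/4$, and the agents with a $(1-\eps,1-\eps)$-complaint have total entitlement at most $\eps/4$.
\end{lemma}

\begin{proof}
By~\eqref{eq:el}, the loads after Step 2 are at most $c/(1-\kappa\eta)\leq1-\eps/4$.

For $i\notin A$ we have $w^i_j(\bar t_i)\geq(1-\kappa\eta)w^i_j(t^*_i)$ for all $j$. Together with Lemma~\ref{lem:ref}(a),(c) and Lemma~\ref{lem:close}, this gives
\[\sum_j p_j\big(c-L_j(\bar t)\big)=\sum_i\sum_j p_j\big(w^i_j(t^*_i)-w^i_j(\bar t_i)\big)\leq\kappa\eta Q+e(A)Q\leq2\kappa\eta Q .\]
Let $S=\{j:L_j(\bar t)<1-\eps\}$. Every term on the left is non-negative, and $c-L_j(\bar t)>\eps/2$ for $j\in S$. Hence $\sum_{j\in S}p_j\leq4\kappa\eta Q/\eps$.

Let $A'$ be the set of agents with $t^*_i<T_i$ and $K_i\subseteq S$. By Lemma~\ref{lem:ref}(d),
\[e(A')\leq\kappa\sum_{j\in S}p_jL_j(t^*)\leq\frac{4\kappa^2\eta Q}\eps=\frac\eps5 .\]

Now take $i\notin A\cup A'$. If $t^*_i=T_i$, then Step 2 satiates him. Otherwise there is a resource $j\in K_i\setminus S$. Its load is at least $1-\eps$, and
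\[w^i_j(\bar t_i)\geq(1-\kappa\eta)\,\theta e_i\geq(1-\eps)e_i .\]
In both cases he has no complaint after Step 2. Finally, $e(A)+e(A')\leq\eta+\eps/5\leq\eps/4$.
\end{proof}

\begin{theorem}\label{thm:ptas}
For convex piecewise linear curves of elasticity at most $\kappa$, and any entitlements, a $(1-\eps,1-\eps)$-fair allocation can be computed deterministically in time $(m+1)^{O(\kappa^{12}/\eps^{20})}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
Any output of the algorithm is $(1-\eps,1-\eps)$-fair, by Step 3. For the sequence $J$ of Lemma~\ref{lem:sample}, Lemmas~\ref{lem:few} and~\ref{lem:greedy} bound the final loads by $1-\eps/4+\eps/4=1$, so there is an output.

The grid $G_i$ has $O(1+\delta^{-1}\log(T_i/\tau_i))$ points. Hence each iteration takes time polynomial in the input size and $\kappa/\eps$. There are $(m+1)^k$ iterations, and $k=O(\kappa^{12}/\eps^{20})$.
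\end{proof}

\section{Discussion}

For convex piecewise linear curves of fixed elasticity $\kappa$, the complexity of BBF is now classified. When $\kappa=1$ it is solved exactly by a linear program. When $\kappa>1$ it is PPAD-complete, and it has a polynomial-time approximation scheme. That scheme cannot be made fully polynomial unless PPAD is contained in P. We have not tried to optimize its exponent.

Under the same complexity assumption, the algorithmic theorem of~\cite{GN} does not extend to all the utilities for which they proved existence. This is so even if agents settle for a tiny fraction of their entitlements, as long as bottlenecks must be fully used.

We leave two cases unresolved. The first is unbounded elasticity with both requirements relaxed. A $(1/2,1/2)$-fair allocation is easy to find by Corollary~\ref{cor:half}, but we do not know whether a $(1-\eps,1-\eps)$-fair one can be found in polynomial time for every fixed $\eps$. The second is fixed $\kappa>1$ with exactly exhausted bottlenecks, where we do not know whether the fraction $1/\kappa$ of Theorem~\ref{thm:lp} can be raised to any constant below $1$.

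\end{document}
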